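\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.3ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{\bf\Large Graphs that are Quasi-Isometric to their own Fat Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $K$, every doubling graph is quasi-isometric to one of its own $K$-fat minors, with constants that depend only on $K$ and the doubling constant. The same holds for graphs with growth $o(r^2/\log r)$, and it fails for graphs with quadratic growth. Hence the fat minor conjecture of Georgakopoulos and Papasoglu, which is false in general, is true in both settings for every excluded minor. So are the strong coarse Menger conjecture and a coarse Erd\H{o}s--P\'osa theorem for planar minors. We also prove the coarse grid conjecture for all graphs with polynomial growth. For these graphs, this characterises being quasi-isometric to a graph with bounded treewidth in terms of obstructions.
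\end{abstract}

\section{Introduction}

Coarse graph theory treats graphs as metric spaces and studies them up to quasi-isometry.\footnote{Graphs are simple and unweighted, and they are finite except in Section~\ref{SecInfinite}. We write $\NN=\{1,2,\dots\}$, and logarithms are to base $2$.} One of its main goals, set by Georgakopoulos and Papasoglu~\cite{GP}, is to recognise when a graph has the large-scale shape of a member of a minor-closed class. For graphs with bounded treewidth, Hickingbotham~\cite{Hick} and, independently, Nguyen, Scott and Seymour~\cite{NSS1} gave an answer in terms of tree-decompositions. The answer originally conjectured was in terms of obstructions, and it covered every minor-closed class. That conjecture is now known to be false.

We show that it is true for doubling graphs and for graphs whose growth is slightly less than quadratic. We begin with the definitions.

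The \defn{ball} $B(v,r)$ is the set of vertices at distance at most $r$ from $v$. For $q\in\NN$, a graph $G$ is \defn{$q$-quasi-isometric} to a graph $Q$ if there is a map $\phi\colon V(G)\to V(Q)$ such that
\[
q^{-1}\dist_G(u,v)-q\leq \dist_Q(\phi(u),\phi(v))\leq q\dist_G(u,v)+q
\]
for all $u,v\in V(G)$, and each vertex of $Q$ is within distance $q$ of the image of $\phi$. A class is \defn{quasi-isometric} to a second class if, for a single $q$, each of its members is $q$-quasi-isometric to a member of the second class.

A \defn{model} of a graph $H$ in $G$ consists of:
\begin{itemize}
\item pairwise disjoint connected sets $B_x\subseteq V(G)$ for $x\in V(H)$, called \defn{branch sets}; and
\item for each $xy\in E(H)$, a \defn{branch path} from $B_x$ to $B_y$, whose internal vertices lie in no branch set and in no other branch path.
\end{itemize}
The model is \defn{$K$-fat} if any two of these objects are at distance at least $K$, unless one is the branch path of an edge and the other is the branch set of an end of that edge. If such a model exists, then $H$ is a \defn{$K$-fat minor} of $G$.

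The \defn{fat minor conjecture}~\cite{GP} says that the graphs with no $K$-fat $H$ minor are quasi-isometric to $H$-minor-free graphs. Davies, Hickingbotham, Illingworth and McCarty~\cite{DHIM} disproved it, using the counterexample of Nguyen, Scott and Seymour~\cite{NSS} to the coarse Menger conjecture. It fails for $H=K_6$~\cite{ADG}, and Albrechtsen and Davies~\cite{AD} showed that graphs with no $3$-fat $(154\times154)$-grid minor are not quasi-isometric to any proper minor-closed class. These examples are all built on deep binary trees, so their balls grow exponentially.

A class of graphs is \defn{doubling} if there is $\lambda$ such that, in each of its members and for each real $r>0$, every ball of radius $2r$ is covered by $\lambda$ balls of radius $r$. It has \defn{growth} $g$ if every ball of radius $r$ in each of its members has at most $g(r)$ vertices. We call a class \defn{tame} if it is doubling or has growth $o(r^2/\log r)$. Tameness does not restrict the fat minors that can occur. For example, the three-dimensional grids are doubling and contain every graph as a $K$-fat minor for every $K$.

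Our main result says that, in a tame class, the entire large-scale geometry of a graph is carried by a single fat minor.

\begin{thm}\label{Main}
For every tame class $\GG$ and every $K\in\NN$, there is $q\in\NN$ such that every graph $G\in\GG$ is $q$-quasi-isometric to a $K$-fat minor of $G$.
\end{thm}

This proves the fat minor conjecture for tame classes, with a constant that does not depend on the excluded minor.

\begin{thm}\label{Conj}
For every tame class $\GG$ and every $K\in\NN$, there is $q\in\NN$ such that, for every graph $H$, every graph in $\GG$ with no $K$-fat $H$ minor is $q$-quasi-isometric to an $H$-minor-free graph.
\end{thm}

The growth bound in Theorem~\ref{Main} is best possible up to the logarithmic factor. Indeed, subgraphs of the planar grid have growth $2r^2+2r+1$, and we have the following.

\begin{prop}\label{Comb}
For every $q\in\NN$, some subtree of the planar grid is not $q$-quasi-isometric to any of its $2$-fat minors.
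\end{prop}

When $H$ is planar, our method goes past this barrier. The next theorem proves the coarse grid conjecture of~\cite{GP}, refuted for general graphs in~\cite{AD}, for all classes with polynomial growth.

\begin{thm}\label{Poly}
The following are equivalent for every class $\GG$ with polynomial growth:
\begin{itemize}
\item for some $K,n\in\NN$, no graph in $\GG$ has the $(n\times n)$-grid as a $K$-fat minor;
\item $\GG$ is quasi-isometric to a class with bounded treewidth;
\item $\GG$ has bounded treewidth.
\end{itemize}
\end{thm}

The fat minor conjecture was posed for infinite graphs and length spaces as well, where the definitions are analogous. Section~\ref{SecInfinite} treats this setting.

\begin{thm}\label{Infinite}
Theorems~\ref{Main} and~\ref{Conj} hold for tame classes of possibly infinite graphs. Moreover, for every finite graph $H$, every doubling length space with no $K$-fat $H$ minor is quasi-isometric to an $H$-minor-free graph.
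\end{thm}

The point of Theorem~\ref{Main} is that it lets one apply a classical theorem to the fat minor and read off a coarse theorem for the graph. We give two examples.

\begin{thm}\label{Apps}
For every tame class $\GG$ and every $K\in\NN$, there is $r\in\NN$ such that the following hold for all $G\in\GG$ and $k\in\NN$.
\begin{itemize}
\item For all $S,T\subseteq V(G)$, either there are $k$ paths from $S$ to $T$ that are pairwise at distance at least $K$, or at most $k-1$ balls of radius $r$ meet every path from $S$ to $T$.
\item For every planar graph $H$, either there are $k$ models of $H$ that are $K$-fat and pairwise at distance at least $K$, or at most $f_H(k)$ balls of radius $r$ meet every $(2r+1)$-fat model of $H$. Here $f_H$ is the usual Erd\H{o}s--P\'osa function of $H$.
\end{itemize}
\end{thm}

The first statement is the strong coarse Menger conjecture of~\cite{AHJKW,GP}, with a radius that is independent of $k$. Both statements fail for general graphs~\cite{NSS,AD}.

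A class has \defn{asymptotic dimension} at most $n$ if there is a function $f$ such that, for every $r$, each member has an $(n+1)$-colouring in which every monochromatic sequence of vertices with steps of length at most $r$ has its ends within distance $f(r)$. This is a quasi-isometry invariant. Bonamy et al.~\cite{BBEGLPS} proved that every proper minor-closed class has asymptotic dimension at most $2$. So Theorem~\ref{Conj} gives a bound that is independent of the doubling constant, and is tight for planar grids.

\begin{cor}
Every doubling class that excludes some graph as a $K$-fat minor has asymptotic dimension at most $2$.
\end{cor}

Earlier positive results on the fat minor conjecture mostly restrict $H$ rather than $G$. It is known for $K_3$ and stars~\cite{GP}, for $K_4$~\cite{AJKW}, for $K_{2,t}$~\cite{CDNRV,ADGK2t}, and for disjoint unions of triangles~\cite{ABBD}. Coarse Menger theorems are known for two paths~\cite{AHJKW,GP}, for bounded pathwidth~\cite{NSS5}, and in weaker forms for several other classes~\cite{Alb,BPP,Liu}. Doubling graphs appear in the first version of the paper of Abrishami et al.~\cite{ACKPPR}, where they are used to relate coarse separators to coarse tree-decompositions. The closest predecessor of Theorem~\ref{Poly} is Korhonen's induced grid theorem~\cite{Kor}, which gives the case $K=2$ for all graphs with bounded degree.

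\textbf{Note:} We do not settle the fat minor conjecture for all graphs with polynomial growth. By Proposition~\ref{Comb}, a proof would have to use target graphs that are not fat minors of the given graph.

\section{Doubling and Subquadratic Growth}

This section proves Theorems~\ref{Main} and~\ref{Conj} and Proposition~\ref{Comb}. Distances without a subscript are measured in $G$. The \defn{weak diameter} of a set is the largest distance in $G$ between two of its vertices. A set is \defn{$R$-separated} if its vertices are pairwise at distance more than $R$. The only consequence of tameness that we use is the following.

\begin{lem}\label{Tame}
For every tame class $\GG$ and every $K\in\NN$, there are $h,R\in\NN$ such that, in every graph in $\GG$, every ball of radius $100hR$ has at most $2^h$ vertices, and each $R$-separated subset of it has size at most $hR/(105K)$.
\end{lem}

\begin{proof}
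Suppose first that $\GG$ is doubling with constant $2^\beta$, where $\beta\in\NN$. For $0<r'\leq r$, a ball of radius $r$ is covered by at most $(2r/r')^\beta$ balls of radius $r'$. Let $R=h^\beta$. Taking $r'=1/2$ shows that a ball of radius $100hR$ has at most $(400h^{\beta+1})^\beta$ vertices. Taking $r'=R/2$ shows that its $R$-separated subsets have size at most $(400h)^\beta=400^\beta R$. So every sufficiently large $h$ works.

Now suppose that $\GG$ has growth $g(r)=o(r^2/\log r)$. Let $R$ be large, let $h=\lceil 3\log R\rceil$, and let $\rho=100hR$. Then $g(\rho)\leq R^3\leq 2^h$. Consider an $R$-separated subset of $B(v,\rho)$ with at least two vertices. The balls of radius $R/2$ around its vertices are disjoint subsets of $B(v,2\rho)$, and each has at least $R/2$ vertices. So the subset has size at most $2g(2\rho)/R=o(hR)$.
\end{proof}

The proof of Theorem~\ref{Main} has three steps. First, we greedily connect a set of terminals by shortest paths. The greedy rule ensures that two of these paths come close only near the end of one of them, and that their union has large girth. Second, we use the girth to show that a ball contains not many more ends of paths than terminals. The ends are then so sparse that they can be grouped into small, connected, far-apart clusters. Third, we turn the clusters into branch sets, and take the branch paths from the isolated stretches between them.

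The first step is a variant of the greedy spanner of Alth\"ofer et al.~\cite{ADDJS}. We compare with squared distances, as in the definition of the Gabriel graph~\cite{GS}.

Until the end of the proof of Lemma~\ref{MainLemma}, fix $K,h,R\in\NN$, and let
\[
m=\frac{hR}{35K},\qquad L=36hR,\qquad q=9LR^2 .
\]
Fix a graph $G$ and a non-empty set $P\subseteq V(G)$ of \defn{terminals} such that
\begin{equation}\label{Hyp}
\text{every ball of radius $100hR$ has at most $2^h$ vertices and at most $m$ terminals.}
\end{equation}
In particular $m\geq1$, so $K\leq hR$.

We build a subgraph $W$ of $G$, starting from the edgeless graph on $P$. A pair $x,y\in V(W)$ is \defn{bad} if
\[
\dist(x,y)\leq 3R\qquad\text{and}\qquad \dist_W(x,y)>L\dist(x,y)^2 .
\]
A bad pair is \defn{minimal} if it shares no vertex with a bad pair at smaller distance in $G$. As long as there is a bad pair, choose a minimal bad pair $x,y$ and add to $W$ a shortest $(x,y)$-path of $G$. We call this path a \defn{link}. Links have length at most $3R$.

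\begin{lem}\label{Links}
Let $X$ be a link, and let $W'$ be the graph $W$ just before $X$ is added. If a vertex $w$ of $X$ is at distance $s\geq1$ from the nearer end of $X$, then $\dist(w,V(W'))>s/3$. No edge or internal vertex of $X$ belongs to $W'$.
\end{lem}

\begin{proof}
Let $X$ have length $d$ and ends $x,y$, where $\dist(x,w)=s\leq d/2$. Suppose that $\dist(w,z)\leq s/3$ for some $z\in V(W')$. Then $\dist(x,z)\leq 4s/3<d$ and $\dist(z,y)\leq d-2s/3<d$. By minimality, neither $x,z$ nor $z,y$ is a bad pair. Hence
\[
\dist_{W'}(x,y)\leq L\Big(\big(\tfrac{4s}{3}\big)^2+\big(d-\tfrac{2s}{3}\big)^2\Big)=L\big(d^2-\tfrac43sd+\tfrac{20}{9}s^2\big)<Ld^2,
\]
a contradiction. The second statement follows if $d\geq2$. If $d=1$, then $xy\notin E(W')$ since the pair is bad.
\end{proof}

So each step adds an edge, and the process stops. From now on, $W$ denotes the final graph. It has no bad pair, so
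\begin{equation}\label{Stretch}
\dist_W(x,y)\leq q\qquad\text{for all $x,y\in V(W)$ with $\dist(x,y)\leq 3R$.}
\end{equation}
Moreover,
\begin{equation}\label{Girth}
\text{every cycle of $W$ has length more than $L$.}
\end{equation}
To see this, let $X$ be the last link that shares an edge with a given cycle. The internal vertices of $X$ have degree $2$ when $X$ is added, so the cycle contains all of $X$. The rest of the cycle is a path between the ends of $X$ that was present when they formed a bad pair. So it has length more than $L$.

A \defn{junction} is a terminal or an end of a link. Let $J$ be the set of junctions. By Lemma~\ref{Links}, each vertex of $W-P$ is an internal vertex of exactly one link, and each vertex of $W-J$ lies in exactly one link.

\begin{lem}\label{Isolated}
Let $u,v\in V(W)$ with $\dist(u,J)>8K$ and $\dist(u,v)\leq 2K$. Then $u$ and $v$ lie in the same link and in no other, and their distance along this link is $\dist(u,v)$.
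\end{lem}

\begin{proof}
Both vertices are at distance more than $6K$ from $J$, so each lies in exactly one link. If the two links differ, then apply Lemma~\ref{Links} to the later one. This gives $\dist(u,v)>2K$, a contradiction. The last statement holds since links are shortest paths.
\end{proof}

The next lemma is a special case of the Moore bound for irregular graphs, due to Alon, Hoory and Linial~\cite{AHL}. We regard two parallel edges as a cycle of length $2$.

\begin{lem}[\cite{AHL}]\label{Moore}
Every loopless multigraph with $N$ vertices and average degree at least $3$ has a cycle of length at most $2\log N+2$.
\end{lem}

\begin{lem}\label{Count}
Every ball of radius $L$ contains at most $25m$ junctions.
\end{lem}

\begin{proof}
The \defn{owner} of a vertex $v$ of $W$ is $v$ itself if $v\in P$, and otherwise is the link that has $v$ as an internal vertex. Let $A$ be the multigraph whose vertices are the terminals and the links, in which each link sends one edge to the owner of each of its two ends. Thus $A$ is obtained from $W$ by subdividing every link of length $1$ and then contracting the interior of every link. A cycle of length $\ell$ in $A$ therefore yields a cycle in $W$ that is contained in at most $\ell$ links. By~\eqref{Girth}, $A$ has no cycle of length at most $6h$.

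Fix a vertex $o$, and let $n(r)$ be the number of links with an end in $B(o,r)$. Links are edge-disjoint. So if $r<100hR$ is an integer, then by~\eqref{Hyp},
\begin{equation}\label{Crude}
n(r)+|P\cap B(o,100hR)|\leq\binom{2^h}{2}+2^h\leq 4^h .
\end{equation}

Suppose that $n(r)\geq 12m$ and $r+6R<100hR$. Let $A'$ be the subgraph of $A$ formed by the $2n(r)$ edges sent by the links with an end in $B(o,r)$. Each vertex of $A'$ is a terminal in $B(o,r+3R)$ or a link with an end in $B(o,r+6R)$. So $A'$ has at most $n(r+6R)+m$ vertices, and at most $4^h$ vertices by~\eqref{Crude}. Since $4h+2\leq 6h$, Lemma~\ref{Moore} shows that $A'$ has average degree less than $3$. Hence
\[
n(r+6R)>\tfrac43n(r)-m\geq\tfrac54n(r).
\]
If $n(L)\geq12m$, then applying this $7h$ times gives $n(78hR)>(5/4)^{7h}>4^h$, contrary to~\eqref{Crude}. So $n(L)<12m$, and $B(o,L)$ contains at most $m+2n(L)\leq25m$ junctions.
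\end{proof}

\begin{lem}\label{Clusters}
There is a family of connected sets in $G$, pairwise at distance at least $9K$, such that each contains a junction and has weak diameter at most $18hR$, and every vertex within distance $8K$ of $J$ lies in one of them.
\end{lem}

\begin{proof}
Start with one set $B(j,8K)$ for each $j\in J$, and say that this set \defn{carries} $j$. While two sets are at distance less than $9K$, replace them by their union together with a shortest path between them. The new set carries the junctions of both. By induction, a set that carries $p$ junctions is connected and has weak diameter at most $25Kp-9K$.

We claim that $p\leq25m$ throughout. When two sets that satisfy this bound are merged, the result has weak diameter at most $1250Km\leq L$. So it lies in a ball of radius $L$, and it carries at most $25m$ junctions by Lemma~\ref{Count}. This proves the claim. The final sets thus have weak diameter at most $625Km\leq18hR$.
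\end{proof}

We call these sets \defn{clusters}. They are the vertices of our fat minor.

\begin{lem}\label{MainLemma}
The graph $G$ contains a $K$-fat model of a graph $Q$, with every terminal in a branch set, such that:
\begin{enumerate}[(a)]
\item Let $Y$ be a connected subgraph of $G$ all of whose vertices are within distance $R$ of $P$. Then there is a connected subgraph $Y^*$ of $Q$ that contains every vertex whose branch set has a terminal within distance $R$ of $Y$. Moreover, every vertex in the branch set of a vertex of $Y^*$ is within distance $2q$ of $Y$.
\item If every vertex of $G$ is within distance $R$ of $P$, then $G$ is $q$-quasi-isometric to $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex $v$ of $W$ is \defn{anchored} to a cluster $U$ if $\dist(v,U)\leq K$. This holds for at most one cluster. For each anchored vertex, fix a shortest path to its cluster, and call it a \defn{tether}. Both ends of every link are anchored.

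Suppose that two consecutive anchored vertices on a link are anchored to different clusters. Then they are at distance at least $7K$. Between them, choose a subpath of length $K$ that is at distance at least $3K$ along the link from both. Call this subpath a \defn{bridge}. Deleting the edges and internal vertices of the bridges splits each link into \defn{segments}. Each segment contains an anchored vertex, and all its anchored vertices have the same cluster. We assign the segment to that cluster.

For each cluster $U$, let $B_U$ consist of $U$, the tethers to $U$, and the segments assigned to $U$. This set is connected. Its weak diameter is at most $18hR+2(3R+K)\leq L$. Let $Q$ be the graph whose vertices are the clusters, where $U$ and $U'$ are adjacent if some bridge joins a segment assigned to $U$ to a segment assigned to $U'$. Choose one such bridge as the branch path of the edge $UU'$.

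We check that this is a $K$-fat model. Let each of $Z$ and $Z'$ be a set $B_U$ or a bridge, and suppose that $z\in Z$ and $z'\in Z'$ satisfy $\dist(z,z')<K$. We show that either $Z=Z'$, or one of them is a bridge and the other contains a segment next to it. Call $z$ \defn{outer} if it lies in no cluster and lies on a segment or bridge that is part of $Z$, and similarly for $z'$. If $z$ is not outer, then $Z=B_U$ for some $U$, and $z$ lies in $U$ or on a tether to $U$.

If neither vertex is outer, then their clusters are within distance $3K$, so $Z=Z'$. So assume that $z$ is outer. Then $\dist(z,J)>8K$, and $z$ lies in a unique link $X$. There are two cases.
\begin{itemize}
\item Suppose that $z'$ is not outer, say $Z'=B_{U'}$. Then some vertex $v$ anchored to $U'$ satisfies $\dist(z,v)<2K$: take $v=z$ if $z'\in U'$, and otherwise take the first vertex of the tether containing $z'$. By Lemma~\ref{Isolated}, $v$ lies on $X$ at distance less than $2K$ from $z$ along $X$. Every bridge on $X$ is at distance at least $3K$ from $v$ along $X$. So $z$ lies on no bridge, and it lies in the same segment as $v$. Hence $Z=Z'$.
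\item Suppose that $z'$ is outer. By Lemma~\ref{Isolated}, $z'$ lies only in $X$, at distance less than $K$ from $z$ along $X$. Segments and bridges alternate along $X$, and if there is a bridge then they all have length at least $K$. So the segments or bridges that contain $z$ and $z'$ are equal or consecutive, as required.
\end{itemize}
The first case also shows that bridges avoid all clusters and tethers, so their internal vertices lie in no branch set. Thus we have a $K$-fat model of $Q$.

Every edge of $W$ lies in a segment or a bridge. So if a path in $W$ has both ends in branch sets, then the branch sets it meets form a walk in $Q$ of no greater length. Call this walk the \defn{projection} of the path.

For (a), let $P_Y$ be the set of terminals within distance $R$ of $Y$. Join each two vertices of $P_Y$ at distance at most $3R$ by a path in $W$ of length at most $q$, using~\eqref{Stretch}. Terminals within distance $R$ of equal or adjacent vertices of $Y$ are at distance at most $2R+1\leq3R$. So $P_Y$ and these paths form a connected graph. Let $Y^*$ consist of the clusters that meet $P_Y$ and the projections of the paths. The relevant branch sets lie within distance $R+q+L\leq2q$ of $Y$.

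For (b), choose for each $v\in V(G)$ a terminal $p(v)$ within distance $R$, and let $\phi(v)$ be the cluster containing $p(v)$. If $uv\in E(G)$, then $\dist_Q(\phi(u),\phi(v))\leq q$ by~\eqref{Stretch} and projection. This gives the upper bound. Conversely, if $\dist_Q(\phi(u),\phi(v))=d$, then
\[
\dist(u,v)\leq 2R+(d+1)L+dK\leq q(d+1).
\]
Finally, each cluster contains a junction $j$, and $\dist_W(j,p(j))\leq q$. So the cluster is within distance $q$ of $\phi(j)$ in $Q$.
\end{proof}

\begin{obs}\label{MinorOfFat}
Every minor of a $K$-fat minor of $G$ is a $K$-fat minor of $G$.
\end{obs}

\begin{proof}
Deleting a vertex or an edge preserves a $K$-fat model. To contract an edge, replace its branch path and the branch sets of its ends by their union.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Conj}]
Take $h$ and $R$ from Lemma~\ref{Tame}, and let $P$ be a maximal $R$-separated set in $G$. Then~\eqref{Hyp} holds, and every vertex is within distance $R$ of $P$. By Lemma~\ref{MainLemma}, $G$ is $324hR^3$-quasi-isometric to a $K$-fat minor $Q$ of $G$. If $G$ has no $K$-fat $H$ minor, then $Q$ is $H$-minor-free by Observation~\ref{MinorOfFat}.
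\end{proof}

We finish this section with the example for quadratic growth.

\begin{proof}[Proof of Proposition~\ref{Comb}]
Let $n$ be large in terms of $q$. Let $G$ be the comb that consists of a path $v_1\dots v_n$, its \defn{spine}, and a pendant path of length $n$ from each $v_i$ to a leaf $t_i$. Suppose that $\phi$ is a $q$-quasi-isometry from $G$ to a $2$-fat minor $Q$ of $G$. Then $Q$ is a tree.

By the stability of quasi-geodesics~\cite[III.H.1.7]{BH}, $\phi$ maps each path of $G$ to within bounded Hausdorff distance of the path of $Q$ between the images of its ends, where the bound depends only on $q$. So no $\phi(t_i)$ lies on the path between two other such images, and $Q$ has at least $n$ leaves. For the same reason, the three paths between $\phi(t_1),\phi(t_2),\phi(t_3)$ meet in a vertex of degree at least $3$ at bounded distance from $\phi(v_2)$. Likewise there is such a vertex near $\phi(v_{n-1})$. So $Q$ has two distinct vertices of degree at least $3$.

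The branch sets of these two vertices both meet the spine. So the part of the spine between them contains an entire branch path. As the model is $2$-fat, this path has an internal vertex $v_i$. The model is connected, so it uses no other vertex of the pendant path at $v_i$. Hence $Q$ is a minor of a tree with $n-1$ leaves, and has at most $n-1$ leaves. This is a contradiction.
\end{proof}

\section{Application}

We now use Lemma~\ref{MainLemma} to prove Theorems~\ref{Apps} and~\ref{Poly}. We need two known results.

\begin{thm}[Robertson and Seymour~\cite{RS}]\label{RS}
Let $H$ be a planar graph. Then the $H$-minor-free graphs have bounded treewidth. Moreover, there is a function $f_H$ such that, for every $k$, every graph has either $k$ disjoint models of $H$ or a set of at most $f_H(k)$ vertices that meets every model of $H$.
\end{thm}

\begin{lem}[Georgakopoulos and Papasoglu~\cite{GP}]\label{Invariance}
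For every finite graph $H$ and all $K,q\in\NN$, there is $K'$ such that the following holds. If a graph or length space is $q$-quasi-isometric to one with no $K$-fat $H$ minor, then it has no $K'$-fat $H$ minor.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Apps}]
Take $h$ and $R$ from Lemma~\ref{Tame}. Let $P$ be the union of maximal $R$-separated subsets of $V(G)$, of $S$ and of $T$, where $S=T=\varnothing$ for the second statement. Then~\eqref{Hyp} holds. Apply Lemma~\ref{MainLemma}, and let $r=2q$. For each $x\in V(Q)$, fix a vertex $c_x$ in the branch set of $x$. By Lemma~\ref{MainLemma}(a), if $x\in V(Y^*)$ then $Y$ meets $B(c_x,r)$.

For the first statement, let $S'$ and $T'$ be the sets of vertices of $Q$ whose branch sets meet $S$ and $T$ respectively. Suppose that $Q$ has $k$ disjoint paths from $S'$ to $T'$. The branch sets and branch paths along each of them contain a path from $S$ to $T$, and these $k$ paths are pairwise at distance at least $K$. Otherwise, by Menger's theorem, a set $X$ of at most $k-1$ vertices meets every path from $S'$ to $T'$. Let $Y$ be a path from $S$ to $T$ in $G$. Its ends are within distance $R$ of terminals in $S$ and in $T$, so $Y^*$ meets both $S'$ and $T'$. Hence $Y^*$ meets $X$, and $Y$ meets $B(c_x,r)$ for some $x\in X$.

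For the second statement, if $Q$ has $k$ disjoint models of $H$, then we are done by Observation~\ref{MinorOfFat}. Otherwise Theorem~\ref{RS} gives a set $X$ of at most $f_H(k)$ vertices such that $Q-X$ is $H$-minor-free. Suppose that some $(2r+1)$-fat model of $H$ in $G$ avoids $B(c_x,r)$ for all $x\in X$. Replace each of its branch sets and branch paths $Y$ by $Y^*$. The resulting connected subgraphs avoid $X$. Two of them intersect if the original objects intersect, and they are disjoint if the original objects are at distance more than $2r$. So $H$ is a minor of $Q-X$, a contradiction.
\end{proof}

A graph with polynomial growth need not have a set of terminals that is both dense and as sparse as~\eqref{Hyp} requires. To prove Theorem~\ref{Poly}, we instead place the terminals along a thin subgraph with large treewidth. We find this subgraph using the following partition. Its proof combines the exponential shifts of Miller, Peng, Vladu and Xu~\cite{MPVX} with the Lov\'asz Local Lemma, which Krauthgamer and Lee~\cite{KL} used to decompose graphs with polynomial growth.

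\begin{lem}\label{Partition}
For every polynomial $g$ and every sufficiently large $\rho\in\NN$, the vertex set of every graph $G$ with growth $g$ has a partition such that:
\begin{itemize}
\item each part has a centre, which is joined to every vertex of the part by a shortest path of $G$ that lies in the part and has length at most $\rho^2$; and
\item every ball of radius $\rho$ meets at most $\sigma=\lceil\sqrt\rho\,\rceil$ parts.
\end{itemize}
\end{lem}

\begin{proof}
Give each vertex $u$ an independent exponential random variable $\delta_u$ with mean $2\rho$, and let $s_u(v)=\delta_u-\dist(u,v)$. Almost surely, for each $v$, the finite values $s_u(v)$ are distinct. Let $\mathcal{E}_v$ be the event that $\delta_v>\rho^2$, or that more than $\sigma$ of the values $s_u(v)$ with $u\in B(v,\rho^2+\rho)$ are within $2\rho$ of the largest of these values.

To bound the second alternative, condition on the $(\sigma+1)$-th largest value and on the set of $\sigma$ vertices whose values exceed it. The exponential distribution is memoryless. So each of these $\sigma$ values, independently, exceeds it by at most $2\rho$ with probability at most $1-e^{-1}$. Hence
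\[
\Pr(\mathcal{E}_v)\leq e^{-\rho/2}+(2/3)^\sigma .
\]
The event $\mathcal{E}_v$ is mutually independent of the events $\mathcal{E}_w$ with $w\notin B(v,2\rho^2+2\rho)$. Since $g$ is a polynomial, $e\Pr(\mathcal{E}_v)\,g(2\rho^2+2\rho)\leq1$ for large $\rho$. By the Local Lemma, we may fix the $\delta_u$ so that no $\mathcal{E}_v$ occurs and there are no ties.

Put each vertex $v$ in the part with centre $u$, where $u$ maximises $s_u(v)$. By the triangle inequality, every shortest $(u,v)$-path lies in this part. Since $s_u(v)\geq s_v(v)\geq0$, we have $\dist(u,v)\leq\delta_u\leq\rho^2$. Finally, suppose that the part with centre $u$ meets $B(v,\rho)$. Then $u\in B(v,\rho^2+\rho)$, and $s_u(v)\geq s_{u'}(v)-2\rho$ for every vertex $u'$. Since $\mathcal{E}_v$ does not occur, there are at most $\sigma$ such centres $u$.
\end{proof}

The next proof follows Korhonen~\cite{Kor} in contracting the parts, passing to a subcubic subgraph, and keeping only three paths in each part.

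\begin{proof}[Proof of Theorem~\ref{Poly}]
The third statement clearly implies the second. Graphs with bounded treewidth exclude some grid as a minor, so the second implies the first by Lemma~\ref{Invariance}.

Now let $\GG$ have growth $g$ for an increasing polynomial $g$, and suppose that $\GG$ has unbounded treewidth. Fix $K,n\in\NN$. We find a graph in $\GG$ with a $K$-fat $(n\times n)$-grid minor. Let $R$ be large in terms of $g$ and $K$, and let $h=\lceil\log^2R\rceil$ and $\rho=100hR$. Then Lemma~\ref{Partition} applies, $g(\rho)\leq2^h$, and $603\sigma\leq R/(35K)$.

Let $G\in\GG$ have sufficiently large treewidth, and take the partition from Lemma~\ref{Partition}. Its parts have at most $g(\rho^2)$ vertices, so contracting them leaves a graph with large treewidth. By Theorem~\ref{RS}, this graph contains a subdivision $M$ of a large wall. So $M$ has maximum degree $3$ and large treewidth.

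For each edge of $M$, choose an edge of $G$ between the corresponding parts. Join each end of this edge to the centre of its part by a shortest path inside the part, and call these paths \defn{spokes}. Let $F$ be the union of the chosen edges and the spokes. Then $M$ is a minor of $F$, so $F$ has large treewidth.

Let $P$ consist of every $R$-th vertex of each spoke, starting from the centre. Every vertex of $F$ is within distance $R$ of $P$. A ball of radius $\rho$ meets at most $3\sigma$ spokes. Spokes are shortest paths of $G$, so each contributes at most $2\rho/R+1\leq201h$ terminals to the ball. The ball thus contains at most $603\sigma h\leq hR/(35K)$ terminals, and~\eqref{Hyp} holds. Let $Q$ and $q$ be given by Lemma~\ref{MainLemma}.

For $v\in V(F)$, let $Y_v$ be the subgraph formed by $v$ and its incident edges in $F$. If $uv\in E(F)$, then $Y_u^*$ and $Y_v^*$ intersect. Each vertex of $Q$ lies in $Y_v^*$ for at most $g(2q+1)$ vertices $v$. Given a tree-decomposition of $Q$, replace each bag by the set of $v\in V(F)$ such that $Y_v^*$ meets that bag. Since each $Y_v^*$ is connected, this is a tree-decomposition of $F$. Hence
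\[
\tw(F)+1\leq g(2q+1)\,(\tw(Q)+1).
\]
As $q$ does not depend on $G$, the graph $Q$ has large treewidth. By Theorem~\ref{RS}, $Q$ has the $(n\times n)$-grid as a minor. By Observation~\ref{MinorOfFat}, this grid is a $K$-fat minor of $G$.
\end{proof}

\section{Infinite Graphs}\label{SecInfinite}

Graphs in this section may be infinite. Finiteness was used in the proof of Lemma~\ref{MainLemma} only to ensure that two greedy processes stop. We now schedule both so that they stabilise locally.

\begin{proof}[Proof of Theorem~\ref{Infinite}]
Let $G$ belong to a tame class. We treat each component separately. Since balls are finite, we may assume that $G$ is countable. Choose $h$, $R$ and $P$ as in the proof of Theorem~\ref{Main}.

To construct $W$, fix a sequence in which every pair of vertices of $G$ appears infinitely often. At step $i$, suppose that the $i$-th pair $x,y$ is currently bad. Pass repeatedly to a bad pair at smaller distance that shares a vertex with the current pair. After fewer than $3R$ moves we reach a minimal bad pair, and we add its link. By Lemma~\ref{Links}, this adds a new edge inside the finite ball $B(x,12R^2)$. So each pair is found to be bad only finitely many times.

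Let $W$ be the union of the graphs constructed. A bad pair of $W$ would be bad at all sufficiently late steps, so $W$ has none, and~\eqref{Stretch} holds. The proofs of~\eqref{Girth} and of Lemmas~\ref{Isolated} and~\ref{Count} involve only finitely many links at a time, and they apply unchanged.

To construct the clusters, fix a sequence in which every pair of junctions appears infinitely often. At step $i$, merge the sets that carry the two junctions of the $i$-th pair if they are distinct and at distance less than $9K$. As in Lemma~\ref{Clusters}, no set ever carries more than $25m$ junctions. So the set that carries a given junction changes only finitely often, and the limiting sets satisfy Lemma~\ref{Clusters}.

The proof of Lemma~\ref{MainLemma} now applies as written. Observation~\ref{MinorOfFat} also holds for infinite graphs, by contracting all the required connected subgraphs at once. This proves the first statement.

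Finally, let $X$ be a doubling length space with no $K$-fat $H$ minor. Let $N$ be a maximal subset of $X$ whose points are pairwise at distance at least $1$. Let $G$ be the graph on $N$ in which two points are adjacent if they are at distance at most $3$ in $X$. For distinct $u,v\in N$,
\[
\tfrac13\dist_X(u,v)\leq\dist_G(u,v)\leq\dist_X(u,v)+1\leq2\dist_X(u,v).
\]
So $G$ is quasi-isometric to $X$. It is also doubling, being bi-Lipschitz equivalent to a subset of $X$. By Lemma~\ref{Invariance}, $G$ has no $K'$-fat $H$ minor for some $K'$. By the first statement, $G$ is quasi-isometric to an $H$-minor-free graph, and hence so is $X$.
\end{proof}

\end{document}
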